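\documentclass{iopart}

\usepackage{amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\k{\kappa}
\def\la{\lambda}
\def\th{\theta}
\def\D{\Delta}
\def\pt{{$\cal PT$}}
\def\ord{\mathop{\rm ord}\nolimits}
\def\pf{\noindent{\em Proof.} }
\def\qed{\hfill$\square$\medskip}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}

\begin{document}

\title{SUSY transformations between Hamiltonians with arbitrary Jordan structure: minimal order, \pt\ symmetry and Hermitian partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
For regular Dirichlet problems with complex potentials we find all Jordan structures that a supersymmetric (SUSY) transformation of a given order can produce. Keeping \pt\ symmetry costs no extra order for analytic potentials and at most two for smooth ones, and this bound is attained. We also characterize all pairs of SUSY partners and compute the least order connecting them. A Hamiltonian has a Hermitian partner if and only if it is a partner of its adjoint. Some \pt-symmetric non-diagonalizable Hamiltonians with real spectrum have none.
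\end{abstract}

\medskip

{\bf 1.}
A Schr\"odinger operator with a complex potential on a finite interval need not be diagonalizable. At a zero of order $m$ of its Dirichlet characteristic determinant, the eigenfunction is accompanied by $m-1$ associated functions, and together they form one Jordan block \cite{Naimark,Marchenko}. Samsonov and Roy \cite{SR} gave a \pt-symmetric example with $m=2$. Samsonov \cite{S1} then showed that a second order SUSY transformation creates such a block from a Hermitian Hamiltonian and that another one removes it. He also gave an example with $m=3$, and in \cite{S2} he surveyed the second order transformations from real to complex potentials.

For arbitrary order, on the real line, the index theorem of Andrianov, Cannata and Sokolov \cite{ACS,Sok} relates the Jordan blocks of two partners. It takes a non-singular intertwining operator as given. To construct one it is necessary to show that a Wronskian has no zeros, which at higher orders is usually done case by case (see e.g. \cite{CS}). Inverse spectral theory shows that complex potentials with prescribed multiple eigenvalues exist \cite{Tk,AHM}. Our questions are different: which Hamiltonians can be reached from a given one, at what order, and with what symmetry?

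We answer these questions for regular Dirichlet problems. Theorem 1 lists the Jordan structures that can be reached at each order from any complex potential, with regularity proved and not assumed. The construction of \cite{S1} is its simplest case. Theorem 2 solves the same problem within the \pt-symmetric class, where an obstruction appears. Theorem 3 decides whether two given Hamiltonians are partners and finds all transformations between them. Theorem 4 decides whether a Hamiltonian has a Hermitian partner.

Three of our tools come from earlier work. Moving one level by two Darboux steps while the norming constants stay fixed is the method of P\"oschel and Trubowitz \cite{PT} for real potentials. That a generic Darboux step weakens the poles of a potential is known for monodromy-free operators \cite{DG,GM}. The proof of Theorem 3 adapts the method of spectral mappings \cite{FY}.

\medskip

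{\bf 2.}
We scale the interval to $[a,b]=[-\pi/2,\pi/2]$. A {\em Hamiltonian} is an operator $h=-\p_x^2+V$ with complex $V\in C^\infty[a,b]$ and the conditions $\psi(a)=\psi(b)=0$. Potentials singular at the end points, which occur in the second example of \cite{S1}, are excluded throughout. We write $h$ also for the differential expression, and $W$ for Wronskians.

Let $s(x,E)$ and $t(x,E)$ solve $(h-E)\psi=0$ with $s(a)=t(b)=0$ and $s'(a)=t'(b)=1$. Put
\[
\D(E)=s(b,E)=W(s,t),\qquad \k(E)=s'(b,E),\qquad m(\la)=\ord_\la\D .
\]
We use the following standard facts \cite{Naimark,Marchenko,PT}. The functions $s,t$ are entire in $E$. At an eigenvalue $\la$ one has $s=\k(\la)t$ and $\k(\la)\ne0$. The root subspace is one Jordan block of size $m(\la)$. It is spanned by $\p_E^ls(\cdot,\la)$, $0\le l<m(\la)$, and also by the same derivatives of $t$. Thus $h$ is diagonalizable exactly when $m\le1$ everywhere. For $E=\zeta^2$ with $|\zeta|\ge1$, and $y=x-a$,
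\be\label{as}
\eqalign{
s=\zeta^{-1}\sin\zeta y+O(|\zeta|^{-2}e^{|y\,{\rm Im}\,\zeta|}),\cr
s'=\cos\zeta y+O(|\zeta|^{-1}e^{|y\,{\rm Im}\,\zeta|}).}
\ee
The same holds for $t$ with $y=x-b$, and these estimates need only $V\in L^2$. The eigenvalues, counted with multiplicity, satisfy
\be\label{ev}
E_j=j^2+{\rm const}+O(j^{-1}),\qquad (-1)^j\k(E_j)=1+O(j^{-2}).
\ee
The second formula follows from (\ref{as}) and $\k(E_j)^2-1=-\int_a^bV's^2dx$, which is the integral of $[s'^2+(E-V)s^2]'=-V's^2$.

A {\em SUSY transformation} from $h_0$ to $h_1$ is a non-zero differential operator $L$ with coefficients in $C^\infty[a,b]$ such that $Lh_0=h_1L$ and $L\psi(a)=L\psi(b)=0$ for every eigenfunction $\psi$ of $h_0$. We then call $h_1$ a {\em partner} of $h_0$. The subscripts $0,1$ on $V,s,t,\D,\k,m$ refer to $h_0,h_1$.

Any differential operator can be written uniquely as $L=\sum_l(A_l+B_l\p_x)h_0^l$. On solutions at energy $E$ it acts by $L\psi=A\psi+B\psi'$, where $A=\sum A_l(x)E^l$ and $B=\sum B_l(x)E^l$. Differentiating twice, we see that $Lh_0=h_1L$ is equivalent to
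\be\label{AB}
\eqalign{
A''+2(V_0-E)B'+V_0'B=(V_1-V_0)A,\cr
2A'+B''=(V_1-V_0)B.}
\ee
Since there are infinitely many eigenvalues, the boundary requirement is equivalent to $B(a,E)\equiv B(b,E)\equiv0$.

Let $n$ be the larger of the degrees of $A$ and $B$ in $E$. The coefficient of $E^{n+1}$ in the first equation gives $B_n'=0$, so $B_n=0$. The second equation then gives $A_n'=0$. Hence {\em the order of $L$ is $2n$}, and we normalize $A_n=1$. The coefficient of $E^n$ in the first equation now gives
\be\label{dV}
V_1-V_0=-2B_{n-1}'\qquad (B_{-1}=0).
\ee
The polynomials $P_a=(A+B')|_{x=a}$ and $P_b=(A+B')|_{x=b}$ are monic of degree $n$. Comparing Cauchy data, and evaluating $Ls_0$ at $b$, we get
\be\label{Ls}
Ls_0=P_as_1,\qquad Lt_0=P_bt_1,\qquad P_a\D_1=A(b,E)\,\D_0 .
\ee

\begin{Th}
Let $h_0$ be any Hamiltonian, let $m:\mathbb C\to\{0,1,2,\ldots\}$, and put $d=\sum_\la|m(\la)-m_0(\la)|$. A SUSY transformation of order $N$ from $h_0$ to some $h_1$ with $m_1=m$ exists if and only if
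\be\label{law}
N\mbox{ is even},\qquad d\le N,\qquad \sum_\la\,[m(\la)-m_0(\la)]=0 .
\ee
In particular, every $h_0$ has a diagonalizable partner, and the least order leading to one is
\be\label{N0}
N_0=2\sum_{\la:\ m_0(\la)>0}[m_0(\la)-1].
\ee
\end{Th}

Necessity follows from (\ref{Ls}), because $\D_1/\D_0$ is a ratio of two monic polynomials of degree $N/2$. For sufficiency we need two lemmas.

Let $U\subset C^\infty[a,b]$ be an $h_0$-invariant space of finite dimension $k$, and let $W_U$ be the Wronskian of a basis. The elements of $U$ solve a regular linear differential equation, so the non-zero ones vanish to finite order. At a given $x$ exactly $k$ orders $\nu_1<\dots<\nu_k$ occur, and by Taylor's formula $W_U$ vanishes there to order $\sum_i(\nu_i-i+1)$.

If $u$ has order $\nu\ge2$, then $(h_0-\beta)u$ has order $\nu-2$ for any $\beta$. The $\nu_i$ are therefore the first $p$ even and the first $q$ odd non-negative integers, with $p+q=k$. We call $(p,q)$ the {\em type} of $U$ at $x$. Summation gives
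\be\label{ord}
\ord_xW_U=(p-q)(p-q-1)/2 .
\ee
So $W_U$ has finitely many zeros, and at all other points the type is $(\lceil k/2\rceil,\lfloor k/2\rfloor)$.

Away from these zeros, the Crum operator $L_U=W(U,\cdot)/W_U$ intertwines $h_0$ with the expression whose potential is
\be\label{crum}
V_U=V_0-2(\log W_U)'' .
\ee
It multiplies the Wronskian of two solutions at energy $E$ by $\det(E-h_0|_U)$. Both facts follow by factorizing $L_U$ into first order steps along a flag of invariant subspaces \cite{Crum,ACS}.

Let $P$ be a monic polynomial of degree $n$ such that $\D_0/P$ is entire. We denote by $U_P$ the span of all $\p_E^ls_0(\cdot,\la)$ with $l<\ord_\la P$. It is the kernel of the Dirichlet operator $P(h_0)$, has dimension $n$, and is also spanned by the same derivatives of $t_0$.

\begin{Lem}
Let $U\supset U_P$ be invariant of dimension $2n$, and let $Q$ be the characteristic polynomial of $h_0$ on $U/U_P$. If $W_U$ has no zeros on $[a,b]$, then $L_U$ is a SUSY transformation to the Hamiltonian with $V_1=V_U$, and $\D_1=Q\D_0/P$.
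\end{Lem}

\pf Take $L=(-1)^nL_U$, so that $A_n=1$ and $\deg B<n$. Since $LU_P=0$, the functions $Ls_0$ and $Lt_0$ are divisible by $P(E)$. Hence $B(a,E)=Ls_0(a,E)$ and $B(b,E)=Lt_0(b,E)$ vanish identically, and $L$ is a SUSY transformation. The same divisibility gives $P_a=P_b=P$. Evaluation at $b$ shows that $L$ multiplies Wronskians by $A(b,E)P_b(E)$. This factor equals $PQ$, so $A(b,E)=Q$. Now apply (\ref{Ls}). \qed

For $\beta\in\mathbb C$, the space $\hat U=\{u:(h_0-\beta)u\in U\}$ is invariant, contains $U$ and has dimension $k+2$. Let $f,g$ be a basis of $\hat U$ modulo $U$. We call the invariant spaces $U+\langle f+\th g\rangle$, $\th\in\mathbb C$, {\em extensions of $U$ at $\beta$}. Their Wronskians are $F+\th G$, where $F=W(U,f)$ and $G=W(U,g)$. Put $\gamma=-F/G$.

\begin{Lem}
{\rm(i)} Let $U$ have type $(p,q)$ at $x$. For all $\th$ except at most one, called exceptional at $x$, the extension has type $(p+1,q)$ if $p\le q$ and $(p,q+1)$ if $p>q$.

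{\rm(ii)} $W(U,f,g)=cW_U$ and $W(F,G)=cW_U^2$ with a constant $c\ne0$.

{\rm(iii)} Almost every $\th\in\mathbb C$ is exceptional at no point of $[a,b]$.
\end{Lem}

\pf (i) Each order $\nu\ge2$ in $\hat U$ gives the order $\nu-2$ in $U$. Counting dimensions, $\hat U$ has type $(p+1,q+1)$. Two elements of orders $2p$ and $2q+1$ form a basis modulo $U$. Their combination has the smaller of these orders unless the corresponding coefficient vanishes.

(ii) Jacobi's identity gives $W(F,G)=W_UW(U,f,g)$. Where $W_U\ne0$, the functions $F/W_U$ and $G/W_U$ solve one Schr\"odinger equation, so their Wronskian $W(U,f,g)/W_U$ is locally constant. By (\ref{ord}) its numerator and denominator vanish to equal orders everywhere. The ratio is thus continuous and non-zero on $[a,b]$, and hence constant.

(iii) The zeros of $W_U$ contribute finitely many exceptional values. At any other $x$, an exceptional $\th$ satisfies $F(x)+\th G(x)=0$ by (\ref{ord}). By (ii) this forces $G(x)\ne0$ and $\th=\gamma(x)$. A smooth curve has zero area. \qed

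\noindent{\em Proof of Theorem 1.}
Assume (\ref{law}) and write $\prod_\la(E-\la)^{m(\la)-m_0(\la)}=Q/P$ with coprime monic $P,Q$. Both have degree $n=d/2$, and $\D_0/P$ is entire. Extend $U_P$ successively at the $n$ roots of $Q$, each time with a nowhere exceptional $\th$.

At every $x$ we start with $p+q=n$ and always increase the smaller of $p,q$. We therefore end with type $(n,n)$ everywhere. By (\ref{ord}) the final Wronskian has no zeros, and Lemma 1 gives a transformation of order $d$. Multiplying it on the right by powers of $h_0$ gives all larger even orders.

Finally, if $m\le1$, then $d=2\sum\max(m_0-m,0)\ge N_0$. Equality holds when each eigenvalue is kept once and $N_0/2$ new simple levels are added. \qed

{\bf 3.}
Write $Ju(x)=\overline{u(-x)}$ for the \pt\ operation, and suppose that $JV_0=V_0$. Then $m_0(\bar\la)=m_0(\la)$. To keep the symmetry at a real $\beta$ we have to take $\th$ on a line. Lemma 2(iii) no longer helps, since the curve $\gamma$ may cover that line.

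\begin{Th}
Let $h_0$ be \pt-symmetric. Suppose that $m(\bar\la)=m(\la)$, $d<\infty$ and $\sum(m-m_0)=0$.

{\rm(a)} If $V_0$ is analytic on $[a,b]$, a transformation of order $d$ leads to an analytic \pt-symmetric $h_1$ with $m_1=m$.

{\rm(b)} For any smooth $V_0$, a transformation of order $d+2$ leads to a \pt-symmetric $h_1$ with $m_1=m$. In general $d+2$ cannot be replaced by $d$.

{\rm(c)} For any smooth $V_0$, a transformation of the least possible order (\ref{N0}) leads to a diagonalizable \pt-symmetric $h_1$ whose new levels are all real.
\end{Th}

\pf We may assume $n\ge1$. The polynomials $P,Q$ are real, so $JU_P=U_P$. If $JU=U$, then $JV_U=V_U$ and the zeros of $W_U$ are symmetric about $0$. List the real roots of $Q$ first and the conjugate pairs after them. We preserve $J$-invariance with two kinds of step.

At a real root we make a {\em single step}, with $Jf=f$, $Jg=g$ and $\th\in\mathbb R$. For a pair $\beta,\bar\beta$ we make a {\em double step}, to
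\[
U+\langle f+\th g,\ Jf+\eta Jg\rangle\qquad\mbox{with }\eta=\bar\th,\quad\th\in\mathbb C .
\]
This is an extension at $\beta$ followed by one at $\bar\beta$. ``Almost every $\th$'' refers to $\mathbb R$ in the first case and to $\mathbb C$ in the second. For a step ending in dimension at most $2n$ we claim:

\smallskip
$(*)$ {\em If $p,q\le n$ at a given $x$ before the step, then for almost every $\th$ the same is true after it.}
\smallskip

For a single step this is Lemma 2(i). For a double step, the bound $p,q\le n$ means that the derivatives of order less than $2n$ of a basis form a matrix of full rank at $x$. By Lemma 2(i) this holds for some $(\th,\eta)\in\mathbb C^2$. Some maximal minor is therefore a non-zero polynomial in $\th,\eta$, and such a polynomial is non-zero at $(\th,\bar\th)$ for almost every $\th$. This proves $(*)$.

A single step other than the last starts from $k\le2n-2$. A double step other than the last starts from $k\le2n-4$. In both cases no $\th$ can violate $p,q\le n$ at points where $W_U\ne0$. Applying $(*)$ at the finitely many remaining points, we reach the last step with $p,q\le n$ everywhere. For the last step, $(*)$ says that at any given $x$ the final Wronskian is non-zero for almost every $\th$.

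For the very last extension put
\[
D(x)=F(x)G(-x)-F(-x)G(x).
\]
If the final Wronskian vanishes at $x$, it also vanishes at $-x$, and so $D(x)=0$.

\smallskip
(a) All functions are now analytic. If $D\equiv0$, then $\gamma$ is even and $\gamma'$ is odd. But $\gamma'=cW_U^2/G^2$ by Lemma 2(ii), and this has finite even order at $0$. Hence $D\not\equiv0$. This argument did not use $J$-invariance.

If the last step is single, apply $(*)$ at the finitely many zeros of $D$. If it is double, $D=D(x,\th)$ is a non-zero polynomial of degree at most two in $\th$, with coefficients analytic in $x$. Outside a finite set of $x$ its roots are locally analytic in $x$, so they sweep out a set of zero area. On that finite set we apply $(*)$. In both cases almost every $\th$ gives a Wronskian without zeros, and Lemma 1 applies.

\smallskip
(b) Choose the last $\th$ so that $(*)$ holds at the zeros of the Wronskian preceding the last step. In a double step, require also that the first extension be nowhere exceptional. At all other points the type before the very last extension is then $(n,n-1)$. The resulting $2n$-dimensional space $U$ has type $(n,n)$ or $(n+1,n-1)$ at each point. So the zeros $x_i$ of $W_U$, if any, are simple. We remove them by deleting and restoring a high level.

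For large $j$ the eigenvalue $E_j$ of $h_0$ is real and simple, and is not a root of $PQ$. At this energy $Js_0=-t_0=-s_0/\k_0(E_j)$, so $|\k_0(E_j)|=1$. By (\ref{ev}) there are phases $\omega_j\to1$ such that $\psi=\omega_js_0(\cdot,E_j)$ satisfies $J\psi=\pm\psi$. Then $\varphi=L_U\psi$ satisfies $J\varphi=\pm\varphi$.

We have $W(U,\psi)=W_U\psi^{(2n)}-W_U'\psi^{(2n-1)}+\cdots$, with coefficients independent of $j$. By (\ref{as}) and the differential equation,
\[
r_i:=\lim_{x\to x_i}(x-x_i)\varphi(x)=(-1)^nj^{2n-2}\,[\cos j(x_i-a)+o(1)].
\]
By Dirichlet's theorem on simultaneous approximation, all these cosines exceed $1/2$ for infinitely many $j$. Fix such a $j$, so large that ${\rm Re}\,r_i^2>0$ for all $i$.

Now make a single step from $U^+=U+\langle\psi\rangle$ at $\beta=E_j$. Take for $f$ a $J$-fixed solution at $E_j$ independent of $\psi$. By Lemma 2(ii), $F$ is a non-zero multiple of $W_U$, and $W(F,G)$ is a non-zero multiple of $W_{U^+}^2$. Therefore
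\[
(1/\gamma)'=-W(F,G)/F^2=C\varphi^2,\qquad C\ne0 .
\]
Since $J\gamma=\gamma$, $J(\varphi^2)=\varphi^2$ and $J\p_x=-\p_xJ$, the constant $C$ is imaginary.

As $r_i\ne0$, we have $W_{U^+}(x_i)\ne0$ and hence $G(x_i)\ne0$. Thus $\gamma(x_i)=0$, and $\gamma'(x_i)=-1/(Cr_i^2)$ is not real. In a neighbourhood of $x_i$ the only real value of $\gamma$ is therefore $0$. For real $\th\ne0$ the Wronskian $F+\th G$ has no zeros in these neighbourhoods. For small $\th$ it has none outside them, where $F$ is bounded away from zero. Lemma 1, with $(E-E_j)P$ and $(E-E_j)Q$, gives a transformation of order $d+2$. An example where order $d$ is impossible is given in section 5.

\smallskip
(c) Take $P=\prod(E-\la)^{m_0(\la)-1}$, the product running over the eigenvalues. Let $Q$ have distinct real roots outside the spectrum, and leave the last root $\beta$ free. In the last step $k=2n-1$, and we may take for $f,g$ the solutions at $\beta$ with Cauchy data $(1,0)$ and $(0,i)$ at $x=0$. Then $D=D(x,\beta)$ is entire in $\beta$.

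Let $x\ne0$ and $W_U(\pm x)\ne0$. For $\beta=-\xi^2$ and $\xi\to+\infty$, the functions $f,g$ and their derivatives at $\pm x$ are asymptotic to those of $\cosh\xi x$ and $i\xi^{-1}\sinh\xi x$. Hence
\[
D(x,-\xi^2)=iW_U(x)W_U(-x)\,\xi^{2k-1}\sinh(2\xi x)\,[1+o(1)],
\]
and $D(x,\cdot)$ has only isolated zeros. By Fubini's theorem, the set $Z=\{x:D(x,\beta)=0\}$ has measure zero for almost every real $\beta$. Fix such a $\beta$.

Apart from finitely many values coming from the zeros of $W_U$, every real $\th$ for which $F+\th G$ has a zero lies in $\gamma(Z\cap\{G\ne0\})$. This set has zero length, since $\gamma$ is locally Lipschitz where $G\ne0$. So Lemma 1 applies for almost every real $\th$. \qed

{\bf 4.}
So far we have prescribed only the spectrum of the partner. We now prescribe the partner itself.

\begin{Th}
$h_1$ is a partner of $h_0$ if and only if $m_1=m_0$ outside a finite set and there is a rational function $R$ such that
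\be\label{R}
\k_1(\la)=R(\la)\k_0(\la)
\ee
for all but finitely many eigenvalues $\la$. In that case put $\sigma(\la)=0$ at the poles of $R$, and elsewhere
\[
\sigma(\la)=\min\{m_0(\la),\ m_1(\la),\ \ord_\la(\k_1-R\k_0)\}.
\]
The least order of a SUSY transformation from $h_0$ to $h_1$ is
\be\label{Nmin}
N_{\min}=2\deg R+2\sum_\la\,[m_0(\la)-\sigma(\la)].
\ee
If $L$ has this order, every SUSY transformation from $h_0$ to $h_1$ is $L$ times a polynomial in $h_0$.
\end{Th}

\pf If a transformation exists, (\ref{Ls}) shows that $\D_1/\D_0$ is rational. At a common eigenvalue, applying $L$ to $s_0=\k_0t_0$ gives $P_a\k_1=P_b\k_0$. So (\ref{R}) holds with $R=P_b/P_a$. Note that (\ref{R}) determines $R$ uniquely, and that $R(\infty)=1$.

Conversely, assume the two conditions. Consider the linear map between solution spaces given by $s_0\mapsto s_1$, $t_0\mapsto Rt_1$. Let $M(x,E)$ be its matrix on the Cauchy data $(\psi,\psi')$ at $x$. It is meromorphic in $E$, and
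\be\label{M}
M(b,E)=\left(\begin{array}{cc}\D_1/\D_0&0\\ (\k_1-R\k_0)/\D_0&R\end{array}\right).
\ee
Large eigenvalues are simple, so this matrix has finitely many poles. Let $\Pi$ be the monic polynomial of least degree for which $\Pi M(b,\cdot)$ is entire. We have $M(x,E)=T_1M(b,E)T_0^{-1}$, where the transfer matrices $T_0,T_1$ from $b$ to $x$ are entire with determinant one. Hence $\Pi M(x,\cdot)$ is entire for every $x$. Its first row is
\be\label{row}
A=\Pi\,\frac{s_1t_0'-Rt_1s_0'}{\D_0},\qquad
B=\Pi\,\frac{Rt_1s_0-s_1t_0}{\D_0}.
\ee

On the circles $|\zeta|=l+1/2$ with large integer $l$, (\ref{as}) gives $|\D_0|\ge{\rm const}\,|\zeta|^{-1}e^{\pi|{\rm Im}\,\zeta|}$. Each product of two solutions or their derivatives in (\ref{row}) is $O(e^{\pi|{\rm Im}\,\zeta|})$, uniformly in $x$. By Cauchy's estimates, $A$ and $B$ are polynomials in $E$ of bounded degree. Interpolation at finitely many values of $E$ shows that their coefficients are as smooth in $x$ as $s_1$ and $t_1$.

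These polynomials define a differential operator $L$ with $Ls_0=\Pi s_1$ and $Lt_0=\Pi Rt_1$. So (\ref{AB}) holds, and $B$ vanishes at $a$ and $b$ by (\ref{row}). Thus $L$ is a SUSY transformation with $P_a=\Pi$, and its order is $2\deg\Pi$.

By (\ref{Ls}), any other transformation acts on Cauchy data as $P_aM$ with its own $P_a$. This matrix is entire, so $\Pi$ divides $P_a$, and the transformation equals $L\,(P_a/\Pi)(h_0)$.

It remains to read $\deg\Pi$ from (\ref{M}). If $\la$ is not a pole of $R$, the largest pole order of an entry is $m_0(\la)-\sigma(\la)$. If $\la$ is a pole of $R$ of order $r$, it is $m_0(\la)+r$, because $\k_0(\la)\ne0$ whenever $m_0(\la)>0$. Summation gives (\ref{Nmin}). \qed

The criterion is symmetric and transitive, so partnership is an equivalence relation. We can now say which classes contain a Hermitian Hamiltonian. Condition (ii) below is a differential analogue of pseudo-Hermiticity \cite{Mos}, except that the intertwiner need not be invertible.

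\begin{Th}
For a Hamiltonian $h_0$ the following are equivalent:

{\rm(i)} $h_0$ has a Hermitian partner;

{\rm(ii)} $h_0$ is a partner of $h_0^\dagger=-\p_x^2+\overline{V_0}$;

{\rm(iii)} there is a non-zero polynomial $Y$ such that $E_j$ and $Y(E_j)\k_0(E_j)$ are real for all large $j$.

\noindent If $h_0$ is \pt-symmetric, they hold exactly when $\k_0(E_j)^2$ is a rational function of $E_j$ for large $j$.
\end{Th}

\pf A Hermitian partner of $h_0$ is also a partner of $h_0^\dagger$, by complex conjugation. So (i) implies (ii).

Assume (ii). For large $j$ the number $\bar E_j$ is an eigenvalue of $h_0$, and by (\ref{ev}) it equals $E_j$. Equation (\ref{R}) becomes $\overline{\k_0(E_j)}=(P_b/P_a)(E_j)\,\k_0(E_j)$. The non-zero polynomial $Y(E)=[P_a(E)+P_b(E)]\overline{P_a(\bar E)}$ then satisfies
\[
Y(E_j)\k_0(E_j)=2|P_a(E_j)|^2\,{\rm Re}\,\k_0(E_j),
\]
which gives (iii).

Assume (iii). By (\ref{ev}) the leading coefficient of $Y$ is real, so we may take $Y$ monic. Put $R=Y/E^{\deg Y}$. For large $j$ the numbers $(-1)^jR(E_j)\k_0(E_j)$ are real and equal to $1+O(j^{-2})$.

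We use the following theorem of P\"oschel and Trubowitz \cite[chapters 3, 5 and 6]{PT}. Let $\mu_1<\mu_2<\cdots$ and $\varkappa_1,\varkappa_2,\ldots$ be real, with $(\mu_j-j^2-{\rm const})\in\ell^2$ and $(j\varkappa_j)\in\ell^2$. Then some real $V_1\in L^2(a,b)$ has the Dirichlet eigenvalues $\mu_j$ and $\k_1(\mu_j)=(-1)^je^{\varkappa_j}$. We apply it with $\mu_j=E_j$ and $\k_1(\mu_j)=R(E_j)\k_0(E_j)$ for large $j$, choosing the finitely many remaining data in any admissible way.

We must still show that $V_1$ is smooth. The construction (\ref{row}) works for $V_1\in L^2$, and it gives (\ref{AB}) and hence (\ref{dV}) almost everywhere. If $V_1$ lies in the Sobolev space $H^l$, then $s_1$, $t_1$ and the coefficients of $B$ lie in $H^{l+2}$. By (\ref{dV}), $V_1\in H^{l+1}$. Induction from $l=0$ gives $V_1\in C^\infty[a,b]$, and (i) follows.

In the \pt-symmetric case the large $E_j$ are real and $|\k_0(E_j)|=1$. So condition (\ref{R}) for $h_1=h_0^\dagger$ reads $\k_0(E_j)^{-2}=R(E_j)$. \qed

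{\bf 5.}
Our first example gives Jordan blocks of every size in closed form. Let $V_0=0$, let $K,k_1,\ldots,k_n$ be distinct positive integers, and take the $J$-invariant space
\[
U=\langle\sin k_j(x-a):1\le j\le n\rangle+\langle x^le^{iKx}:0\le l<n\rangle .
\]
The second summand is the kernel of $(\p_x-iK)^n$. Up to an exponential factor, $W_U$ is therefore the Wronskian of the $n$ functions $(\p_x-iK)^n\sin k_j(x-a)$. Expanding it in Vandermonde determinants and dropping another exponential factor, we obtain
\[
\tau=1+\sum_{\emptyset\ne S\subset\{1,\ldots,n\}}c_S\prod_{j\in S}e^{2ik_jx},
\]
\[
|c_S|=\prod_{j\in S}\left|\frac{K-k_j}{K+k_j}\right|^n\prod_{j\in S,\ l\notin S}\frac{k_j+k_l}{|k_j-k_l|}.
\]
For $k_j=K+j$ and fixed $n$ we have $c_S=O(K^{-|S|^2})$. Hence $\tau$ has no real zeros when $K$ is large. By Lemma 1, the \pt-symmetric potential $V_1=-2(\log\tau)''$ has a block of size $n+1$ at $E=K^2$, and the levels $k_j^2$ are absent. By Theorem 1, no transformation of order below $2n$ produces such a block from a Hermitian Hamiltonian.

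Small integers can also be used. For $k_1=1$, $k_2=2$ and $K=3$ we get
\[
V_1=-2\,\p_x^2\log\left(100+75e^{2ix}+12e^{4ix}+e^{6ix}\right).
\]
This potential is regular because $75+12+1<100$. Its spectrum is $9,16,25,\ldots$, with a block of size three at $E=9$.

The second example completes the proof of Theorem 2(b). Let $\Phi_1$ be smooth, real and even, with $\Phi_1'>0$ for $x>0$ and $\Phi_1=|x|$ for $|x|\ge1$. Let $\Phi_2$ be smooth, real and odd, supported in $(-1,1)$, with $\Phi_2'(0)>0$. Then $\Phi=\Phi_1+i\Phi_2$ satisfies $J\Phi=\Phi$, and $\Phi'$ has no zeros. Put
\[
\rho=(-i\Phi')^{-1/2},\qquad\rho(0)>0,\qquad V_0=1-\Phi'^2+\rho''/\rho .
\]
Then $J\rho=\rho$, and $V_0$ is \pt-symmetric and vanishes on $[1,b]$. The $J$-fixed solutions at $E=1$ are the real multiples of $v=\rho\cos(\Phi+\delta)$, $\delta\in\mathbb R$.

We try to move one high level $E_j$ to $E=1$, so that $d=2$. Suppose that a second order $L$ does this and that $h_1$ is \pt-symmetric. The uniqueness in Theorem 3 gives $JLJ=L$. By (\ref{Ls}), $P_a=E-E_j$ and $A(b,E)=E-1$. So $\ker L$ contains the eigenfunction $u$ at $E_j$. It also contains a solution at $E=1$, because $L$ multiplies Wronskians by $A(b,E)P_b(E)$. As $\ker L$ is $J$-invariant, this solution can be taken to be one of the functions $v$.

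On $[1,b]$, the functions $u$ and $v$ are constant multiples of $\sin[\sqrt{E_j}\,(x-b)]$ and $\cos(x+\delta)$. For large $j$ the first has at least four zeros there, while the second has at most one. Hence $v\ne0$ on some closed interval between two zeros of $u$. Rolle's theorem, applied to the ratio of these real functions, gives a zero of $W(u,v)$. This is impossible for a basis of the kernel of a regular operator. The least order in the \pt-symmetric class is therefore $4=d+2$.

The last example shows that a Hermitian partner need not exist. Let $V_0=i\varepsilon x$ with $0<\varepsilon<3/\pi$. Since $|V_0|<3/2$, each disc $|E-j^2|<3/2$ contains exactly one eigenvalue, and there are no others. By \pt\ symmetry they are all real. For $V_1=-i\varepsilon x$, equations (\ref{AB}) become
\[
2B_{l-1}'=2i\varepsilon xA_l+A_l''+2i\varepsilon xB_l'+i\varepsilon B_l,\qquad
2A_l'=-2i\varepsilon xB_l-B_l'' .
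\]
Start from $A_n=1$ and $B_n=0$. By induction, $A_{n-r}$ and $B_{n-r-1}$ are polynomials in $x$ of exact degrees $4r$ and $4r+2$. For $r=n$ this contradicts $B_{-1}=0$. By Theorem 4, neither $h_0$ nor any of its partners has a Hermitian partner.

Applying Theorem 2(a) to this $h_0$, we obtain analytic \pt-symmetric Hamiltonians with real spectrum and any prescribed finite list of non-trivial Jordan block sizes, none of which has a Hermitian partner. Thus, of the two properties found in \cite{S1}, reducibility to diagonalizable form holds for every regular Hamiltonian, while descent from a Hermitian one holds only under the conditions of Theorem 4.

Our arguments use regularity at both end points. We leave open the corresponding minimal orders for singular end points and for infinite intervals.

\end{document}
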